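\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Convex bodies with equal volumes of complementary projections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\qed{ Q.E.D.}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
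Convex bodies $K,L\subset\RR^n$ form a (VP)-pair if, for every linear subspace $E$, the projection of $K$ to $E$ and the projection of $L$ to $E^\perp$ have the same volume. The problem of describing such bodies goes back to McMullen, and it was solved for centrally symmetric polytopes by McMullen and Schneider. We solve it for all centrally symmetric convex bodies: they are direct sums of segments and planar bodies. Alesker's Fourier transform on valuations, which exchanges product and convolution, reduces the problem to the equality case of a new sharp inequality for zonoids. We also show that the classification fails without symmetry, and we use the odd part of the transform to find all (VP)-pairs of direct sums of segments and arbitrary planar bodies.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}
\subsection{Overview of the results.}
Let $K\subset\RR^n$ be a convex body, i.e.\ a compact convex set with non-empty interior. For a linear subspace $E$ let $K|E$ be the orthogonal projection of $K$ to $E$. McMullen \cite{M84} observed that the projections of the unit cube to $E$ and to $E^\perp$ always have the same volume, and raised the question of which other bodies behave in this way. In this article we answer the question for all centrally symmetric convex bodies. We treat the more general version for pairs, considered in \cite{Schnell}, \cite{S96}.

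\begin{definition}
Convex bodies $K,L\subset\RR^n$ form a \emph{(VP)-pair} if for every $k=0,\dots,n$
\begin{equation}\label{VP}
\vol_k(K|E)=\vol_{n-k}(L|E^\perp)\quad\text{for all subspaces $E$ of dimension $k$.}
\end{equation}
As usual $\vol_0$ of a point is 1, so the cases $k=0,n$ say that both bodies have volume 1.
\end{definition}

On a plane we denote by $J$ the rotation by $\pi/2$, and on a line the identity map.

\begin{example}
1) If $A$ is a unit segment or a planar convex body of area 1, then $(A,JA)$ is a (VP)-pair.

2) If $(K,L)$ is a (VP)-pair and $|\det T|=1$, then $(TK,T^{-t}L)$ is a (VP)-pair, where $T^{-t}$ is the inverse transpose (Lemma \ref{L:linear}).
\end{example}

The main result says that in the symmetric case these examples and their products exhaust the list.

\begin{theorem}\label{T:main}
Let $K,L\subset\RR^n$, $n\geq2$, be convex bodies, and let $K$ be centrally symmetric. The following conditions are equivalent:

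1) $(K,L)$ is a (VP)-pair;

2) the equality (\ref{VP}) holds for $k=0,1,n-2,n-1,n$;

3) there exist centrally symmetric convex bodies $K_1,\dots,K_r$, each of dimension 1 or 2 and of volume 1, and $T\in GL(n,\RR)$ with $|\det T|=1$, such that up to translations
$$K=T(K_1\times\dots\times K_r),\qquad L=T^{-t}(JK_1\times\dots\times JK_r).$$
\end{theorem}

The case $K=L$ is McMullen's original question.

\begin{corollary}\label{C:single}
Let $K\subset\RR^n$ be a centrally symmetric convex body. Then $(K,K)$ is a (VP)-pair if and only if $K$ is a translate of an orthogonal product of unit segments and of planar bodies of area 1 invariant under $J$.
\end{corollary}

\begin{remark}
1) For centrally symmetric \emph{polytopes} Corollary \ref{C:single} is due to McMullen \cite{M87}. Pairs of parallelotopes were treated by Schnell \cite{Schnell}, and pairs of centrally symmetric polytopes by Schneider \cite{S96}. Closely related is Weil's theorem \cite{W71}: a polytope homothetic to its second projection body $\Pi^2K$ is a direct sum of segments and symmetric polygons.

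2) Weil's theorem does not extend to general bodies, as ellipsoids show. So the conditions $k=1,n-1$, which say that $K$ and $L$ are multiples of each other's projection bodies, do not by themselves force a decomposition.

3) For $n=3$ the classification of symmetric pairs follows from a theorem of Saroglou \cite{Sar}; see Remark \ref{R:sar}. For $n\geq4$ we know of no earlier classification beyond polytopes.
\end{remark}

The idea of the proof comes from Alesker's article \cite{A11}. There a Fourier type transform $\FF$ on translation invariant valuations is constructed. It exchanges the product and the convolution, and this is used to carry the hard Lefschetz theorem from one structure to the other. The condition (\ref{VP}) says precisely that $\FF$ takes the even part of the valuation $\vol(\bullet+K)$ to the even part of $\vol(\bullet+L)$. The valuation $\vol(\bullet+K)$ is an exponential with respect to the convolution. Hence, for symmetric bodies, $\vol(\bullet+L)$ has to be an exponential with respect to the product. One of the resulting identities turns out to be the equality case of the following inequality.

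Let $S_Z$ be the surface area measure of $Z$. Let $P_Z(x)$ be the width of $Z$ in the direction of a unit vector $x$, and let $P_Z(u\wedge x)=|u\wedge x|\cdot\vol_2(Z|\operatorname{span}(u,x))$.

\begin{theorem}\label{T:ineq}
Let $Z\subset\RR^n$, $n\geq2$, be a zonoid with non-empty interior. Then for every unit vector $x$
\begin{equation}\label{ineq}
\frac12\int_{S^{n-1}}P_Z(u\wedge x)\,dS_Z(u)\leq(n-1)\vol(Z)\,P_Z(x).
\end{equation}
Equality holds for all $x$ if and only if $Z$ is a direct sum of convex bodies of dimension at most 2.
\end{theorem}

\begin{remark}\label{R:sar}
For $n=3$ the inequality (\ref{ineq}) is equivalent to $\Pi^2Z\subset8\vol(Z)Z$ for $Z$ centered at the origin. This inclusion and its equality case were proved by Saroglou \cite{Sar}. As in \cite{Sar}, we symmetrize an integral over tuples of generators and read off the equality case on the support of the generating measure; the pointwise estimate is obtained differently. For $n\geq4$ the inequality (\ref{ineq}) is not the inclusion for $\Pi^2Z$ conjectured in \cite{Sar}, and we do not prove that conjecture.
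\end{remark}

Let us turn to bodies without a center. Here the odd part of the transform of \cite{A11} enters. In the plane it is, up to a rotation and a factor $i$, the classical conjugation of Fourier series.

\begin{definition}\label{D:conj}
Let $A$ be a planar convex body with support function $\sum_m\hat h(m)e^{im\theta}$. Multiply $\hat h(m)$ by $-i\sgn m$ for odd $m$, and leave it unchanged for even $m$. If the result is the support function of a convex body, this body is denoted by $A^\sharp$ and called the \emph{conjugate} of $A$.
\end{definition}

\begin{theorem}\label{T:nonsym}
Let $K=K_1\times\dots\times K_r$ be an orthogonal product of convex bodies of dimension 1 or 2 and of volume 1. Assume that $K_i$ is centrally symmetric precisely for $i>s$. Then $(K,L)$ is a (VP)-pair if and only if $s\leq2$ and $L$ is a translate of a product $L_1\times\dots\times L_r$ with the following properties:

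1) $L_i=JK_i$ for $i>s$;

2) if $s=1$, then $L_1$ has area 1 and $L_1-L_1=J(K_1-K_1)$;

3) if $s=2$, then $K_1^\sharp,K_2^\sharp$ exist and $(L_1,L_2)=\pm(JK_1^\sharp,-JK_2^\sharp)$.

\noindent The case $s=2$ does not occur if $K_1$ or $K_2$ is a polygon.
\end{theorem}

\begin{example}
Let $A_3,A_5$ be the bodies of constant width with support functions $c_3+\eps\cos3\theta$ and $c_5+\eps\cos5\theta$. Here $\eps>0$ is small and $c_3,c_5$ are chosen to make both areas equal to 1. Then $JA_3^\sharp=A_3$ and $JA_5^\sharp=-A_5$. Hence all complementary projections of $A_3\times A_5\subset\RR^4$ have equal volumes. The same is false for $A_3\times A_3$ and for $A_5\times A_5$.
\end{example}

Finally, the symmetry assumption in Theorem \ref{T:main} cannot be removed, even for polytopes.

\begin{theorem}\label{T:exotic}
For every $n\geq3$ there exists a (VP)-pair of polytopes in $\RR^n$, neither of which is a direct sum of bodies of dimension at most 2.
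\end{theorem}

\begin{remark}
We do not classify all non-symmetric (VP)-pairs. McMullen \cite{M87} made a conjecture on the non-symmetric case of the problem for a single body. Our proof of Theorem \ref{T:exotic} produces two different polytopes, and we do not claim to decide that conjecture.
\end{remark}

\subsection{Plan of the article.}
Section \ref{S:back} recalls the facts we need from convexity and valuation theory; nothing in it is new. In Section \ref{S:transform} we write the convolution, the product and the transform in a form that applies to non-smooth bodies. Theorem \ref{T:ineq} is proved in Section \ref{S:ineq}. Theorem \ref{T:main} and Corollary \ref{C:single} are proved in Section \ref{S:main}. Section \ref{S:nonsym} deals with non-symmetric bodies.

\subsection{Notation.}
$\bullet$ $h_A$, $S_A$ -- the support function and the surface area measure of $A$.

$\bullet$ $D^k\subset\wedge^k\RR^n$ -- the cone of decomposable $k$-vectors; $D$ -- the disjoint union of $D^0,\dots,D^n$.

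$\bullet$ $*$ -- the Hodge star; $\iota_u$ -- the contraction with a vector $u$.

$\bullet$ $P_A$ -- the projection function, see Section \ref{Ss:proj}.

$\bullet$ $Z_\mu$ -- the zonoid generated by a measure $\mu$, see Section \ref{Ss:zon}.

\section{Background.}\label{S:back}
\subsection{Projection functions.}\label{Ss:proj}
Let $\mathcal E$ be the space of continuous functions $f\colon D\to\RR$ such that $f(t\xi)=|t|f(\xi)$ for all $t\in\RR$. A non-empty compact convex set $A$ defines $P_A\in\mathcal E$ by $P_A(1)=1$ and
$$P_A(x_1\wedge\dots\wedge x_k)=\vol_k\{(\la x_1,z\ra,\dots,\la x_k,z\ra)\,|\,z\in A\}.$$
If $\xi$ is a unit $k$-vector spanning $E$, then $P_A(\xi)=\vol_k(A|E)$. The function $P_A$ depends continuously on $A$. Define
$$\FF\colon\mathcal E\to\mathcal E,\qquad(\FF f)(\xi)=f(*\xi).$$
Then $\FF^2=Id$, and (\ref{VP}) for a given $k$ means that $P_K=\FF P_L$ on $D^k$.

\begin{lemma}\label{L:linear}
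If $(K,L)$ is a (VP)-pair and $|\det T|=1$, then $(TK,T^{-t}L)$ is a (VP)-pair.
\end{lemma}
{\bf Proof.} We have $P_{TK}(\xi)=P_K(T^t\xi)$ and $*(T^t\xi)=\det T\cdot T^{-1}(*\xi)$. Hence $P_{T^{-t}L}(*\xi)=P_L(*T^t\xi)=P_{TK}(\xi)$.\qed

\subsection{Zonoids and mixed volumes.}\label{Ss:zon}
All facts in this subsection can be found in \cite{Sbook}, Section 3.5 and Chapters 5 and 7. For a finite positive measure $\mu$ on $S^{n-1}$ let $Z_\mu$ be the origin symmetric compact convex set with
$$P_{Z_\mu}(x)=\int|\la x,u\ra|\,d\mu(u),\qquad x\in\RR^n.$$
Translates of such sets are called zonoids. The measure $\mu$ can be taken even. It is then unique, and is called the generating measure. Every centrally symmetric convex body of dimension at most 2 is a zonoid.

For a convex body $A$ one has Cauchy's formula
\begin{equation}\label{cauchy}
P_A(*x)=\frac12\int|\la x,u\ra|\,dS_A(u).
\end{equation}
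Also $\int h_B\,dS_A=nV(B,A[n-1])$, where $V$ is the mixed volume. By Minkowski's inequality $V(-A,A[n-1])\geq\vol(A)$, with equality if and only if $A$ is centrally symmetric. Since $P_A(x)=h_A(x)+h_A(-x)$, this gives
\begin{equation}\label{mink}
\frac12\int P_A(u)\,dS_A(u)\geq n\vol(A),
\end{equation}
with equality if and only if $A$ is centrally symmetric.

\subsection{The Fourier transform on valuations.}\label{Ss:val}
This subsection explains where the constructions of Section \ref{S:transform} come from. Smooth translation invariant valuations on $\RR^n$ carry the product of Alesker \cite{A04} and the convolution of Bernig and Fu \cite{BF}. If $\phi_A=\vol(\bullet+A)$, then $\phi_A*\phi_B=\phi_{A+B}$. The transform of \cite{A11} is an isomorphism between these two algebras. On even valuations it was introduced in \cite{A03}, and its multiplicativity there was proved in \cite{BF}.

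An even valuation is determined by its Klain function \cite{Klain}, which records the restrictions of its $k$-homogeneous components to $k$-dimensional subspaces. This function is an element of $\mathcal E$, and the transform acts on it by the operator $\FF$ above. The Klain function of the even part of $\phi_A$ is $\FF P_A$. This gives the interpretation of (\ref{VP}) stated in the introduction.

Our bodies are not smooth, and the transform has no continuous extension to all continuous valuations \cite{PW}. For this reason we work in $\mathcal E$ and prove directly the instances of multiplicativity that we use.

\section{Convolution and product on projection functions.}\label{S:transform}
\subsection{The basic identity.}
For a finite positive measure $\mu$ on $S^{n-1}$ define two operators on $\mathcal E$:
$$(C_\mu f)(\xi)=\int f(\iota_u\xi)\,d\mu(u),\qquad(M_\mu f)(\xi)=\int f(u\wedge\xi)\,d\mu(u).$$
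By convention $C_\mu f=0$ on $D^0$ and $M_\mu f=0$ on $D^n$. If $f\in\mathcal E$ stands for the valuation with Klain function $\FF f$, then $C_\mu$ is the convolution with $\frac{d}{dt}\big|_{t=0}\vol(\bullet+tZ_\mu)$, and $M_\mu$ is the product with the valuation $A\mapsto\int P_A\,d\mu$.

\begin{lemma}\label{L:exp}
(i) $\FF\circ C_\mu=M_\mu\circ\FF$.

(ii) $P_{A+Z_\mu}=\exp(C_\mu)P_A$ for every non-empty compact convex set $A$.

(iii) For $\xi\in D^k$ one has
\begin{equation}\label{zon}
P_{Z_\mu}(\xi)=\frac1{k!}\int|\la\xi,u_1\wedge\dots\wedge u_k\ra|\,d\mu(u_1)\dots d\mu(u_k).
\end{equation}
In particular $C_\mu P_{Z_\mu}=k\,P_{Z_\mu}$ on $D^k$.
\end{lemma}
{\bf Proof.} Part (i) follows from $\iota_u(*\xi)=\pm*(u\wedge\xi)$.

Let us prove (ii). If $\xi$ is a unit multivector spanning $E$, then $\iota_u\xi$ has the same length as the projection of $u$ to $E$, and if it is non-zero it spans $E\cap u^\perp$. So the Fubini theorem in $E$ gives
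\begin{equation}\label{segment}
P_{A+[0,u]}(\xi)=P_A(\xi)+P_A(\iota_u\xi).
\end{equation}
The operators $C_{\delta_u}$ commute, and their squares vanish. Hence for $\mu=\sum t_j\delta_{u_j}$
$$P_{A+Z_\mu}=\prod_j(1+t_jC_{\delta_{u_j}})P_A=\exp(C_\mu)P_A.$$
The general case follows by weak approximation of $\mu$.

Part (iii) is the case $A=\{0\}$ of (ii).\qed

\begin{proposition}\label{P:identity}
Let $K=Z_\kappa$, and let $L$ be a convex body such that $P_K=\FF P_L$ on $D^{n-2}$ and $D^{n-1}$. Then for all $x\in\RR^n$
$$\int P_L(u\wedge x)\,d\kappa(u)=(n-1)P_L(x).$$
\end{proposition}
{\bf Proof.} By Lemma \ref{L:exp}(iii), $C_\kappa P_K=(n-1)P_K$ on $D^{n-1}$. Applying $\FF$ and using Lemma \ref{L:exp}(i), we get $M_\kappa\FF P_K=(n-1)\FF P_K$ on $D^1$. This equality involves $\FF P_K$ only on $D^1$ and $D^2$, where it coincides with $P_L$.\qed

\subsection{Adding a symmetric factor.}
\begin{lemma}\label{L:factor}
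Let $(K,L)$ be a (VP)-pair in $\RR^n$. Let $A\subset\RR^m$, $m\in\{1,2\}$, be a centrally symmetric convex body of volume 1. Then $(K\times A,L\times JA)$ is a (VP)-pair in $\RR^{n+m}$.
\end{lemma}
{\bf Proof.} We may assume that $A=Z_\alpha$. For a decomposable multivector $\xi$ in $\RR^{n+m}$, its component $\xi_0\in\wedge\RR^n$ is decomposable, and $P_{K\times\{0\}}(\xi)=P_K(\xi_0)$. We apply Lemma \ref{L:exp}(ii) to $K\times A=K\times\{0\}+\{0\}\times A$. Below, the star of an element of $\wedge\RR^n$ is taken in $\RR^n$.

\underline{Case 1.} Let $m=1$, and let $a$ be a unit vector of $\RR^m$. Write $\xi=\xi_0+\xi_1\wedge a$. Then $P_{K\times A}(\xi)=P_K(\xi_0)+P_K(\xi_1)$. Since $*\xi=\pm*\xi_1\pm*\xi_0\wedge a$, this equals $P_{L\times A}(*\xi)$.

\underline{Case 2.} Let $m=2$, and let $a,b$ be the standard basis of $\RR^m$. Write $\xi=\xi_0+\eta_1\wedge a+\eta_2\wedge b+\xi_2\wedge a\wedge b$. Since $A$ has area 1,
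$$P_{K\times A}(\xi)=P_K(\xi_0)+\int P_K(u_1\eta_1+u_2\eta_2)\,d\alpha(u)+P_K(\xi_2).$$
Next,
$$*\xi=\pm*\xi_2\pm(*\eta_1\wedge b-*\eta_2\wedge a)\pm*\xi_0\wedge a\wedge b.$$
The body $JA$ is generated by the image of $\alpha$ under $(u_1,u_2)\mapsto(-u_2,u_1)$. Hence
$$P_{L\times JA}(*\xi)=P_L(*\xi_2)+\int P_L\big(*(u_1\eta_1+u_2\eta_2)\big)\,d\alpha(u)+P_L(*\xi_0).$$
The two expressions agree because $P_K=\FF P_L$.\qed

\section{An inequality for zonoids.}\label{S:ineq}
\subsection{Two lemmas.}
The inequality in the first lemma is a special case of Adamovi\'c's extension \cite{Ad} of Hlawka's inequality. We give a proof because we need the equality case.

\begin{lemma}\label{L:hlawka}
Let $a_0,\dots,a_n$ be real numbers with sum zero. Then
$$\delta(a):=(n-1)\sum_i|a_i|-\sum_{i<j}|a_i+a_j|\geq0.$$
Moreover $\delta(a)>0$ if and only if at least two of the $a_i$ are positive and at least two are negative.
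\end{lemma}
{\bf Proof.} For $t>0$ put $p(t)=\#\{i\,|\,a_i>t\}$ and $q(t)=\#\{i\,|\,a_i<-t\}$. Then $\int_0^\infty p=\int_0^\infty q=\frac12\sum|a_i|$, and
$$\sum_{i<j}|a_i+a_j|=n\sum_i|a_i|-2\sum_{a_i>0>a_j}\min(|a_i|,|a_j|)=n\sum_i|a_i|-2\int_0^\infty pq.$$
Therefore
$$\delta(a)=2\int_0^\infty(p-1)q=2\int_0^\infty(q-1)p.$$
Replacing $a$ by $-a$ if necessary, assume that $\max a_i\geq\max(-a_i)$. Then $p\geq1$ wherever $q>0$, so $\delta(a)\geq0$. If two of the numbers are positive and two are negative, then $(p-1)q>0$ for small $t$, so $\delta(a)>0$. Otherwise $p\leq1$ everywhere or $q\leq1$ everywhere, and the displayed formula gives $\delta(a)\leq0$.\qed

A \emph{circuit} is a minimal linearly dependent set of vectors. If $\RR^n=\bigoplus V_j$, then every circuit contained in $\bigcup V_j$ lies in a single $V_j$.

\begin{lemma}\label{L:circuits}
Let $Z$ be a zonoid with non-empty interior and generating measure $\lam$. Then $Z$ is a direct sum of convex bodies of dimension at most 2 if and only if every circuit in $\supp\lam$ has at most three elements.
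\end{lemma}
{\bf Proof.} Suppose that $Z=\bigoplus Z_j$ with $Z_j\subset V_j$ and $\dim V_j\leq2$. The $Z_j$ are linear images of $Z$, hence zonoids. By uniqueness of the generating measure, $\supp\lam\subset\bigcup V_j$. So circuits in $\supp\lam$ have at most three elements.

Conversely, choose a basis $B\subset\supp\lam$ of $\RR^n$. The assumption on circuits implies that every $v\in\supp\lam$ is a combination of at most two elements of $B$. Join $b,b'\in B$ by an edge if some $v\in\supp\lam$ has the form $\alpha b+\beta b'$ with $\alpha\beta\neq0$.

Suppose that $b$ is joined to two different elements $b',b''$, by $v=\alpha b+\beta b'$ and $w=\gamma b+\eta b''$. The vectors $v,w,b',b''$ span a space of dimension 3. Up to a factor, their only linear relation is
$$\gamma v-\alpha w-\gamma\beta b'+\alpha\eta b''=0,$$
and all its coefficients are non-zero. So they form a circuit with four elements, which is impossible.

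Thus the connected components of the graph have at most two vertices. Their spans $V_j$ give a decomposition $\RR^n=\bigoplus V_j$ with $\supp\lam\subset\bigcup V_j$. Up to a translation, $Z$ is the direct sum of the zonoids generated by the restrictions of $\lam$ to the $V_j$.\qed

\subsection{Proof of the inequality.}
{\bf Proof} of Theorem \ref{T:ineq}. Let $\lam$ be the generating measure of $Z$. For vectors $v_0,\dots,v_n$ put
$$c_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_n),\qquad a_i=c_i\la x,v_i\ra.$$
By Cramer's rule $\sum c_iv_i=0$, hence $\sum a_i=0$. A permutation of the $v_i$ permutes the $a_i$ and multiplies all of them by its sign.

\underline{Step 1.} Let us express both sides of (\ref{ineq}) through the $a_i$. Put $y=\la x,v_1\ra v_0-\la x,v_0\ra v_1$. By (\ref{zon})
$$P_Z(u\wedge x)=\frac12\iint|\la u,y\ra|\,d\lam(v_0)\,d\lam(v_1).$$
By (\ref{cauchy}) and (\ref{zon})
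$$\frac12\int|\la u,y\ra|\,dS_Z(u)=P_Z(*y)=\frac1{(n-1)!}\int|\det(y,v_2,\dots,v_n)|\,d\lam(v_2)\dots d\lam(v_n).$$
Since $\det(y,v_2,\dots,v_n)=-(a_0+a_1)$, the Fubini theorem and symmetrization give
\begin{align*}
\frac12\int P_Z(u\wedge x)\,dS_Z(u)&=\frac1{2(n-1)!}\int|a_0+a_1|\,d\lam^{n+1}\\
&=\frac1{(n+1)!}\int\sum_{i<j}|a_i+a_j|\,d\lam^{n+1}.
\end{align*}
In the same way
$$\vol(Z)P_Z(x)=\frac1{n!}\int|a_0|\,d\lam^{n+1}=\frac1{(n+1)!}\int\sum_i|a_i|\,d\lam^{n+1}.$$
Hence the right hand side of (\ref{ineq}) minus the left hand side equals
$$\frac1{(n+1)!}\int\delta(a)\,d\lam^{n+1}.$$
This is non-negative by Lemma \ref{L:hlawka}. The integrand is continuous. So equality holds for all $x$ if and only if $\delta(a)=0$ for all $x\in\RR^n$ and all $v_0,\dots,v_n\in\supp\lam$.

\underline{Step 2.} Assume that $Z$ is a direct sum of bodies of dimension at most 2, and let $v_0,\dots,v_n\in\supp\lam$. If these vectors do not span $\RR^n$, then all $c_i$ vanish. If they do, then $\sum c_iv_i=0$ is their only linear relation up to a factor, and the vectors with $c_i\neq0$ form a minimal dependent family. By Lemma \ref{L:circuits} at most three $c_i$ are non-zero. In both cases $\delta(a)=0$ by Lemma \ref{L:hlawka}.

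\underline{Step 3.} Assume that $Z$ is not such a direct sum. By Lemma \ref{L:circuits} there is a circuit $v_0,\dots,v_m$ in $\supp\lam$ with $m\geq3$. Complete $v_1,\dots,v_m$ to a basis $v_1,\dots,v_n$ by vectors from $\supp\lam$. Then $c_i\neq0$ precisely for $i\leq m$. Since $v_1,\dots,v_m$ are linearly independent, we can choose $x$ with
$$a_1=1,\qquad a_2=a_3=-1,\qquad a_i=0\ \text{ for }i>3.$$
Then $a_0=1$, and $\delta(a)>0$ by Lemma \ref{L:hlawka}. So (\ref{ineq}) is strict for the direction of $x$.\qed

\section{Centrally symmetric bodies.}\label{S:main}
\subsection{Classification of pairs.}
{\bf Proof} of Theorem \ref{T:main}. The implication 3)$\Rightarrow$1) follows from Lemmas \ref{L:factor} and \ref{L:linear} by induction on $r$. The implication 1)$\Rightarrow$2) is trivial. Let us assume 2) and prove 3). Put $\kappa=\frac12S_L$ and $\lam=\frac12S_K$.

\underline{Step 1.} By (\ref{cauchy}), the conditions $k=1$ and $k=n-1$ read
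\begin{equation}\label{widths}
P_K(x)=\int|\la x,u\ra|\,d\kappa(u),\qquad P_L(x)=\int|\la x,u\ra|\,d\lam(u).
\end{equation}
Hence $\int P_K\,d\lam=\int P_L\,d\kappa$. As $K$ is symmetric, the left hand side equals $n\vol(K)$ by the equality case of (\ref{mink}). The conditions $k=0,n$ give $\vol(K)=\vol(L)=1$. So equality holds in (\ref{mink}) for $L$, and $L$ is centrally symmetric. By (\ref{widths}) we may assume, after translations, that $K=Z_\kappa$ and $L=Z_\lam$.

\underline{Step 2.} The conditions $k=n-2,n-1$ allow us to apply Proposition \ref{P:identity}. We get
\begin{equation}\label{key}
\frac12\int P_L(u\wedge x)\,dS_L(u)=(n-1)P_L(x)\quad\text{for all }x.
\end{equation}
Since $\vol(L)=1$, the zonoid $L$ gives equality in (\ref{ineq}) for all $x$. By Theorem \ref{T:ineq}, $L$ is a direct sum of bodies of dimension at most 2. The summands are centrally symmetric.

\underline{Step 3.} Since $\vol(L)=1$, we can write $L=T^{-t}(JK_1\times\dots\times JK_r)$ with $T$ and $K_i$ as in 3). Put $K'=T(K_1\times\dots\times K_r)$. We already know that $(K',L)$ is a (VP)-pair. Hence $P_{K'}(x)=P_L(*x)=P_K(x)$ for all $x\in\RR^n$. Two centrally symmetric bodies with the same widths are translates of each other.\qed

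\begin{remark}
Let $K,L$ be centrally symmetric, $n\geq3$, and assume (\ref{VP}) only for $k=1,n-2,n-1$. Step 1 still gives $\vol(K)=\vol(L)$, and (\ref{key}) still holds. By Theorem \ref{T:ineq} the common volume is at least 1, and it equals 1 only for the pairs of Theorem \ref{T:main}. Larger volumes do occur. If $K=L$ is the ball of radius $2/\pi$ in $\RR^3$, or of radius $\sqrt{3/(2\pi)}$ in $\RR^4$, then (\ref{VP}) holds for $1\leq k\leq n-1$, and the volume is $32/(3\pi^2)$, respectively $9/8$.
\end{remark}

\subsection{The case of a single body.}
{\bf Proof} of Corollary \ref{C:single}. Sufficiency follows from Theorem \ref{T:main}. Conversely, apply Theorem \ref{T:main}(3) with $L=K$. Since $JS=\pm S^{-t}J$ for $2\times2$ matrices with $|\det S|=1$, a factor that is a parallelogram can be replaced by two unit segments at the cost of changing $T$. So we may assume that no $K_i$ is a parallelogram.

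Let $R_i$ be the coordinate subspace containing $K_i$. Put $V_i=TR_i$ and $W_i=T^{-t}R_i$, so that $V_i\perp W_j$ for $i\neq j$. The body $K$ is a direct sum along the $V_i$ and also along the $W_j$. Hence the support $\Sigma$ of its generating measure lies in $\bigcup V_i$ and in $\bigcup W_j$.

If $\dim V_i=1$, then $V_i$ is spanned by a vector of $\Sigma$. If $\dim V_i=2$, it is spanned by a circuit in $\Sigma$, because $K_i$ is not a parallelogram. In both cases $V_i\subset W_j$ for some $j$. Since $V_i$ is not orthogonal to itself, $j=i$. Thus the $V_i$ are mutually orthogonal.

So $K$ is an orthogonal product of symmetric bodies $A_i\subset V_i$, which we center at the origin. Taking $E=V_i$ in (\ref{VP}) gives $\vol(A_i)=1/\vol(A_i)$, so all $A_i$ have volume 1. Taking for $E$ a line in a plane $V_i$ shows that $A_i$ and $JA_i$ have the same widths. Hence $JA_i=A_i$.\qed

\section{Bodies without a center of symmetry.}\label{S:nonsym}
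\subsection{Odd functions in the plane.}
We identify 1-homogeneous functions on $\RR^2=\mathbb C$ with functions on the circle. The group $GL(2,\RR)$ acts on them by $(gf)(x)=f(g^tx)$, so that $h_{gA}=gh_A$. This is an action by bounded operators on the Sobolev space $W^{1,2}(S^1)$, which contains all support functions. The mixed area extends to this space as the continuous bilinear form
$$V(f,f')=\pi\sum_m(1-m^2)\hat f(m)\hat f'(-m).$$
Even and odd functions are orthogonal with respect to $V$.

We translate every planar body so that $\hat h(\pm1)=0$. The odd part $p$ of its support function then vanishes if and only if the body is symmetric, and $V(p,p)<0$ otherwise. Let $H$ be the operator multiplying $\hat p(m)$ by $-i\sgn m$. It takes real functions to real ones, and $V(Hp,Hp)=V(p,p)$. The odd part of $h_{A^\sharp}$ is $Hp$.

For odd $m,l$ put $f_m(re^{i\theta})=re^{im\theta}$ and $c_{m,l}(g)=V(f_m,gf_l)$. The next lemma is an explicit form of the splitting into ``holomorphic'' and ``anti-holomorphic'' parts on which the planar transform of \cite{A11} is based.

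\begin{lemma}\label{L:coeff}
Let $m,l$ be odd, $|m|,|l|\geq3$. The function $c_{m,l}$ vanishes on the component of $GL(2,\RR)$ where $ml\det g>0$. It does not vanish identically on the other component.
\end{lemma}
{\bf Proof.} If $\sigma$ is the complex conjugation of $\RR^2$, then $c_{m,l}(g\sigma)=c_{m,-l}(g)$ and $c_{m,l}(\sigma g)=c_{-m,l}(g)$. So we may assume that $l=2j+1\geq3$ and $\det g>0$. Write $g^tz=\alpha z+\beta\bar z$ with $|\alpha|>|\beta|$. Since $f_l(z)=z^{j+1}\bar z^{-j}$, for $|z|=1$ and $w=z^2$ we have
$$(gf_l)(z)=z^{-1}(\alpha w+\beta)^{j+1}(\bar\alpha+\bar\beta w)^{-j}.$$
This is $z^{-1}$ times a power series in $w$. So $gf_l$ has no frequencies below $-1$, and $c_{m,l}(g)=0$ for $m\geq3$.

Now let $m=1-2k$ with $k\geq2$. Then $c_{m,l}(g)$ is a non-zero multiple of the coefficient of $w^k$ in that series. Take $\alpha=1$ and $\beta$ real. The coefficient is a polynomial in $\beta$. Its lowest term is $\binom{j+1}{k}\beta^{j+1-k}$ if $k\leq j+1$, and $\binom{-j}{k-j-1}\beta^{k-j-1}$ if $k>j+1$. Both are non-zero.\qed

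\subsection{Products of planar bodies.}
Let $K=K_1\times\dots\times K_r$ be an orthogonal product of bodies of volume 1, and let $x=(x_1,\dots,x_r)$. Then $S_K=\sum S_{K_i}$, so by (\ref{cauchy})
\begin{equation}\label{prod}
P_K(x)=\sum_iP_{K_i}(x_i),\qquad P_K(*x)=\sum_iP_{K_i}(*x_i).
\end{equation}
Note also that a pair $(A,JA')$ in the plane is a (VP)-pair if and only if $A,A'$ have area 1 and $h_A,h_{A'}$ have the same even part.

\begin{proposition}\label{P:two}
Let $(A_i,JA_i')$, $i=1,2$, be (VP)-pairs in the plane. Let $p_i,p_i'$ be the odd parts of the support functions of $A_i,A_i'$. Then $(A_1\times A_2,\,JA_1'\times JA_2')$ is a (VP)-pair if and only if
\begin{equation}\label{tensor}
p_1'\otimes p_2'=-Hp_1\otimes Hp_2.
\end{equation}
\end{proposition}
{\bf Proof.} The conditions $k=0,4$ hold, and so do $k=1,3$ by (\ref{prod}). It remains to examine $k=2$.

\underline{Step 1.} The planes $E=\{(y,g^ty)\}$, $g\in GL(2,\RR)$, are dense in the Grassmannian, and $E^\perp=\{(-gz,z)\}$. The areas of the two projections in (\ref{VP}) are equal to
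$$\vol_2(A_1+gA_2)\quad\text{and}\quad\vol_2(JA_2'-g^tJA_1'),$$
both divided by $\sqrt{\det(I+gg^t)}$. All four bodies have area 1. So the condition $k=2$ means that
$$V(A_1,gA_2)=V(JA_2',-g^tJA_1')\quad\text{for all }g.$$
Put $\eps=\sgn\det g$. We have $J^{-1}g^tJ=\det g\cdot g^{-1}$, and $g$ multiplies mixed areas by $|\det g|$. Hence the right hand side equals $V(A_1',-\eps gA_2')$. The contributions of the even parts to the two sides coincide. Thus the condition becomes
\begin{equation}\label{oddcond}
V(p_1,gp_2)+\eps V(p_1',gp_2')=0\quad\text{for all }g\in GL(2,\RR).
\end{equation}

\underline{Step 2.} The left hand side of (\ref{oddcond}) is the limit of the rectangular partial sums of
$$\sum_{m,l}\big(\hat p_1(m)\hat p_2(l)+\eps\,\hat p_1'(m)\hat p_2'(l)\big)\,c_{m,l}(g),$$
where $m,l$ are odd and $|m|,|l|\geq3$. If $\rho_s$ is the rotation by the angle $s$, then $c_{m,l}(\rho_sg\rho_t)=e^{ims-ilt}c_{m,l}(g)$. The convergence is uniform on the set $\{\rho_sg\rho_t\}$. Taking Fourier coefficients in $s$ and $t$, we see that (\ref{oddcond}) holds if and only if every term of the series vanishes identically. By Lemma \ref{L:coeff} this means that
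$$\hat p_1'(m)\hat p_2'(l)=\sgn(ml)\,\hat p_1(m)\hat p_2(l)\quad\text{for all }m,l,$$
which is (\ref{tensor}).\qed

\medskip
{\bf Proof} of Theorem \ref{T:nonsym}. Assume that $L$ has the stated form. If $s=1$, then $(K_1,L_1)$ is a (VP)-pair. If $s=2$, then $(K_1\times K_2,L_1\times L_2)$ is a (VP)-pair by Proposition \ref{P:two}. The symmetric factors are added by Lemma \ref{L:factor}.

Conversely, let $(K,L)$ be a (VP)-pair, and let $V_i$ be the subspace containing $K_i$.

\underline{Step 1.} We claim that $L$ is a product. By (\ref{prod}), the function $P_L(x)=P_K(*x)$ satisfies $P_L(x)=\sum P_L(x_i)$. On the other hand $h_L(\pm x)\leq\sum h_L(\pm x_i)$, and these two inequalities add up to the previous equality. So both are equalities, and $L=L_1\times\dots\times L_r$ with $L_i=L|V_i$.

Taking $E=V_i^\perp$ in (\ref{VP}) shows that $\vol(L_i)=1$. Taking $E\subset\bigoplus_{i\in I}V_i$ then shows that $(\prod_{i\in I}K_i,\prod_{i\in I}L_i)$ is a (VP)-pair for every non-empty set of indices $I$.

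\underline{Step 2.} For a planar factor write $L_i=JK_i'$, and let $p_i,p_i'$ be the odd parts of $h_{K_i},h_{K_i'}$. The even parts and the areas agree, so $V(p_i',p_i')=V(p_i,p_i)$. If $i>s$, then $p_i'=0$, which proves 1). Property 2) is clear.

Let $s\geq2$. By Proposition \ref{P:two}, $p_i'\otimes p_j'=-Hp_i\otimes Hp_j\neq0$ for $i<j\leq s$. Hence $p_i'=t_iHp_i$ for $i\leq s$, with real $t_i$ such that $t_it_j=-1$ for $i\neq j$. This is impossible for three indices, so $s=2$. Also $t_i^2=1$, because $V(p_i',p_i')=V(p_i,p_i)\neq0$. This proves 3).

\underline{Step 3.} Suppose that $A$ is a polygon and that $A^\sharp$ exists. Let $p$ be the odd part of $h_A$, and let $\nu=\frac{d^2p}{d\theta^2}+p$ be the odd part of $S_A$. Then $H\nu$ is the odd part of $S_{A^\sharp}$, so it is a measure too. The measure $\nu+iH\nu$ has no negative frequencies. By the theorem of F.~and M.~Riesz (\cite{Rudin}, Theorem 17.13) it is absolutely continuous. But its real part $\nu$ is atomic. Hence $\nu=0$ and $A$ is symmetric. This proves the last assertion.\qed

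\subsection{An indecomposable pair.}
{\bf Proof} of Theorem \ref{T:exotic}. We first take $n=3$. For a compact convex set $A$ and vectors $a,b$, put $B=A+[0,a]+[0,b]$. By (\ref{segment})
\begin{align}
P_B(*x)&=P_A(*x)+P_A(x\times a)+P_A(x\times b)+|\det(x,a,b)|,\label{b1}\\
\vol(B)&=\vol(A)+P_A(*a)+P_A(*b)+P_A(a\times b).\label{b2}
\end{align}
Consider the triangle $\Delta=\conv(0,e_1+e_2,-e_3)$ and the polytope
\begin{align*}
Q&=\conv(0,e_1,e_3)+\conv(0,e_2,e_3)\\
&=\{0\leq x_1\leq1,\ 0\leq x_2\leq1,\ 0\leq x_3\leq2-x_1-x_2\}.
\end{align*}
The width of a triangle is half the sum of the widths of its sides. This and (\ref{cauchy}) give
\begin{align*}
P_\Delta(x)&=\tfrac12\big(|x_1+x_2|+|x_3|+|x_1+x_2+x_3|\big),\\
P_\Delta(*x)&=\tfrac12|x_1-x_2|,\\
P_Q(x)&=\tfrac12\big(|x_1|+|x_2|+|x_1-x_3|+|x_2-x_3|\big)+|x_3|,\\
P_Q(*x)&=|x_1|+|x_2|+\tfrac12|x_3|+\tfrac12|x_1+x_2+x_3|.
\end{align*}
Also $\vol(Q)=1$. Now put
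$$L_0=\Delta+[0,e_1]+[0,e_2],\qquad K_0=Q+[0,\tfrac12(e_1-e_2)]+[0,e_3].$$
We have $x\times e_1=(0,x_3,-x_2)$, $x\times e_2=(-x_3,0,x_1)$ and $x\times e_3=(x_2,-x_1,0)$. Substituting in (\ref{b1}) we obtain
\begin{align*}
P_{L_0}(*x)&=\tfrac12\big(|x_1|+|x_2|+|x_1-x_2|+|x_1-x_3|+|x_2-x_3|\big)+2|x_3|=P_{K_0}(x),\\
P_{K_0}(*x)&=2|x_1|+2|x_2|+|x_3|+|x_1+x_2|+|x_1+x_2+x_3|=2P_{L_0}(x).
\end{align*}
By (\ref{b2}), $\vol(L_0)=0+\frac12+\frac12+1=2$ and $\vol(K_0)=1+1+1+1=4$. Hence
$$K=2^{-2/3}K_0,\qquad L=2^{-1/3}L_0$$
form a (VP)-pair. By Lemma \ref{L:factor}, their products with the unit cube of dimension $n-3$ form a (VP)-pair in $\RR^n$.

The formulas for the widths show that the difference bodies of these products are zonotopes. For $K$ the generating directions include the circuit $e_1,\,e_2,\,e_1-e_3,\,e_2-e_3$. For $L$ they include the circuit $e_1,\,e_2,\,e_3,\,e_1+e_2+e_3$. By Lemma \ref{L:circuits} the difference bodies are not direct sums of bodies of dimension at most 2. Hence the polytopes themselves are not such direct sums.\qed

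\end{document}
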